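\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=3cm, a4paper]{geometry}

\newcommand{\T}{{\mathbb T}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\subjclass[2020]{Primary 35G25, 35B44. Secondary 35Q53}
\keywords{Camassa-Holm equation, norm inflation, wave breaking, critical space}

\title[Camassa-Holm equation]{An elementary proof of norm inflation for the Camassa-Holm equation in the critical space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of the theorem of Guo, Liu, Molinet and Yin on norm inflation for the Camassa-Holm equation in $B^{1+1/p}_{p,r}$, $p\in[1,\infty]$, $r\in(1,\infty]$, on the line and on the torus. One pointwise bound on the slope yields both the short lifespan and the blow-up of the norm. No logarithmic interpolation, nonlinear Gronwall lemma or symmetry is needed. The argument also shows that H\"older norms of order less than one blow up.
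\end{abstract}

\maketitle

\section{Introduction}

This note gives an elementary proof that the Camassa-Holm equation is ill-posed in $H^{3/2}$ and in the critical Besov spaces $B^{1+1/p}_{p,r}$, $r>1$. The result is due to Guo, Liu, Molinet and Yin \cite{GLMY}. Our contribution is a simpler route to it.

We study real-valued solutions of the Camassa-Holm (CH) equation
\begin{equation}\label{eq:CH}
\left\{\begin{aligned}
u_t-u_{txx}+3uu_x&=2u_xu_{xx}+uu_{xxx},\quad t>0,\ x\in\K,\\
u(0,x)&=u_0(x),
\end{aligned}\right.
\end{equation}
where $\K$ is either $\R$ or $\T=\R/2\pi\Z$. The equation was found by Fuchssteiner and Fokas \cite{FF}, and Camassa and Holm \cite{CH} obtained it as a model for shallow water waves.

Problem \eqref{eq:CH} is locally well-posed in $H^s$ for $s>3/2$ \cite{LO,RB,Mis,D1} and in $B^{3/2}_{2,1}$ \cite{D2}. It is ill-posed in $H^s(\R)$ for $1<s<3/2$ by a result of Byers \cite{Byers}; see Li and Yu \cite{LY} for an approach with smooth data. The critical spaces with $r>1$ were settled in \cite{GLMY}, and those with $r=1$ are treated in \cite{YYG,GYY}. Norm inflation has since been extended to Triebel-Lizorkin spaces \cite{ZY,SY} and to the rod equation \cite{Geba}.

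We prove \cite[Theorem 1.1]{GLMY} in full, with an additional conclusion in a H\"older norm.

\begin{thm}\label{thm1}
Let $\K\in\{\R,\T\}$, $p\in[1,\infty]$, $r\in(1,\infty]$ and $\e>0$. Then some real-valued $u_0\in H^\infty(\K)$ has the following properties:

(1) $\norm{u_0}_{B^{1+1/p}_{p,r}}\leq\e$;

(2) the unique maximal solution $u\in C([0,T);H^\infty(\K))$ of \eqref{eq:CH} has lifespan $T<\e$;

(3) $\limsup_{t\to T^-}\norm{u(t)}_X=\infty$ for each of $X=B^{1+1/p}_{p,r}$, $B^1_{\infty,\infty}$ and $C^{9/10}$.
\end{thm}

\begin{rem}
Some comments on the proof are in order.

(1) In \cite{GLMY}, assertions (2) and (3) have separate proofs. The first comes from a Riccati inequality for odd solutions. The second comes from a continuation criterion in $B^1_{\infty,\infty}$, which combines the $H^2$ energy estimate with a logarithmic interpolation inequality and a logarithmic Gronwall lemma. Later treatments of related equations, such as \cite{MY,Geba}, use the same logarithmic scheme.

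The point of this note is that the Riccati inequality, which is needed for (2) in any case, makes both logarithmic lemmas unnecessary. It gives
\[
-u_x(t,x)\leq K+\frac{2}{T-t}.
\]
At $t=0$ this is a bound on the lifespan. For $t$ near $T$ it shows that $\norm{u(t)}_{H^2}$ grows at most like $(T-t)^{-3}$, and then the mean value theorem is enough to prove (3). Apart from local existence and the textbook embeddings \eqref{eq:emb}, everything we use is proved below.

(2) The ingredients are classical. The energy identities and the Riccati argument for wave breaking are found in the work of Constantin and Escher \cite{CE1,CE2}. The slope bound is one half of the blow-up rate $(T-t)\inf_xu_x\to-2$ of \cite{Con,CE3}. Our data are the dyadic sums of \cite{GLMY}, taken finite and with equal weights. What we have not found in the literature is the use of the slope bound to prove (3).

(3) The proof works near any smooth datum and for any H\"older exponent above $3/4$ (Remark \ref{rem:general}). It adapts to the $b$-family with $1<b\leq3$, which includes the Degasperis-Procesi equation (Remark \ref{rem:b}). We do not discuss the Novikov equation or the two-component systems mentioned in the remarks of \cite{GLMY}.
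\end{rem}

\section{Preliminaries}

\subsection{Notations}
Functions on $\T$ are viewed as $2\pi$-periodic functions on $\R$. We set $\norm{f}_{H^s}=\norm{(1-\partial_x^2)^{s/2}f}_{L^2(\K)}$ and $H^\infty=\bigcap_sH^s$. For $0<\alpha<1$,
\[
\norm{f}_{C^\alpha}=\norm{f}_{L^\infty}+\sup_{x\in\R,\ 0<h\leq1}h^{-\alpha}|f(x+h)-f(x)|.
\]

Fix a smooth even cutoff $\eta$, equal to $1$ for $|\xi|\leq5/4$ and to $0$ for $|\xi|\geq8/5$. Let $P_0$ multiply the mode $e^{ix\xi}$ by $\eta(\xi)$, and let $P_k$, $k\geq1$, multiply it by $\eta(2^{-k}\xi)-\eta(2^{1-k}\xi)$. The Besov norm $\norm{f}_{B^s_{p,r}}$ is the $\ell^r$ norm of the sequence $(2^{ks}\norm{P_kf}_{L^p(\K)})_{k\geq0}$. The treatment of low frequencies is immaterial, since our data have none and our solutions stay bounded in $L^\infty$.

We recall that $B^{3/2}_{2,2}=H^{3/2}$, and that Bernstein's inequalities give (see \cite[Chapter 2]{BCD})
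\begin{equation}\label{eq:emb}
B^{1+1/p}_{p,r}\hookrightarrow B^1_{\infty,\infty}\hookrightarrow C^\alpha,\qquad 0<\alpha<1.
\end{equation}

\subsection{Useful Lemmas}
The only result on \eqref{eq:CH} that we quote is the standard local theory, which is needed to define $u$ and $T$.

\begin{lem}[\cite{LO,RB,Mis,D1}]\label{lem:lwp}
For every real-valued $u_0\in H^\infty(\K)$, problem \eqref{eq:CH} has a unique maximal solution $u\in C([0,T);H^\infty)$, where $0<T\leq\infty$, and this solution is $C^1$ in time with values in $H^\infty$. If $T<\infty$, then $\limsup_{t\to T^-}\norm{u(t)}_{H^2}=\infty$.
\end{lem}

Let $u$ be such a solution and put $m=u-u_{xx}$, so that $\norm{m}_{L^2}=\norm{u}_{H^2}$. Equation \eqref{eq:CH} reads $m_t+um_x+2u_xm=0$. Multiplying by $u$ and by $m$ and integrating, we find
\[
\frac{d}{dt}\norm{u}_{H^1}^2=0,\qquad \frac{d}{dt}\int_\K m^2\,dx=-3\int_\K u_xm^2\,dx.
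\]
By the first identity and Sobolev's inequality,
\begin{equation}\label{eq:K}
K:=\sqrt2\sup_{0\leq t<T}\norm{u(t)}_{L^\infty}\leq C\norm{u_0}_{H^1}.
\end{equation}
By the second,
\begin{equation}\label{eq:H2}
\norm{u(t)}_{H^2}\leq\norm{u_0}_{H^2}\exp\Big(\frac32\int_0^t\sup_x\big(-u_x(s,x)\big)\,ds\Big).
\end{equation}

The next lemma says that a slope which is too steep would break before time $T$.

\begin{lem}\label{lem:slope}
With the convention $2/\infty=0$, we have
\begin{equation}\label{eq:slope}
-u_x(t,x)\leq K+\frac{2}{T-t}\qquad\text{for all }0\leq t<T,\ x\in\K.
\end{equation}
\end{lem}

\begin{proof}
Applying $(1-\partial_x^2)^{-1}$ to \eqref{eq:CH} gives $u_t+uu_x=-\Pi_x$, where
\[
\Pi(t,x)=\frac12\int_\R e^{-|x-y|}\Big(u^2+\frac12u_x^2\Big)(t,y)\,dy\geq0.
\]
We differentiate in $x$ and use $\Pi-\Pi_{xx}=u^2+\frac12u_x^2$ to get
\[
u_{xt}+uu_{xx}=u^2-\tfrac12u_x^2-\Pi\leq\tfrac12(K^2-u_x^2).
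\]
Fix $(t,x)$ and let $q$ solve $q'(s)=u(s,q(s))$, $q(t)=x$. It exists on $[t,T)$ because $u$ is bounded and $C^1$. The function $w(s)=-u_x(s,q(s))-K$ satisfies $w'\geq\frac12w^2+Kw$. If $w(t)\leq0$, then \eqref{eq:slope} holds. Otherwise $w$ stays positive and $(1/w)'\leq-\frac12$, so that
\[
0<\frac1{w(s)}\leq\frac1{w(t)}-\frac{s-t}2,\qquad t\leq s<T.
\]
Letting $s\to T$ shows that $T$ is finite and $w(t)\leq2/(T-t)$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

The data are averages of $N$ dilates of a single function. Averaging keeps the slope at the origin and makes the norm small.

\begin{lem}\label{lem:data}
There are real-valued $f_N\in H^\infty(\K)$ such that $f_N'(0)\to-1$ as $N\to\infty$ and
\[
\norm{f_N}_{B^{1+1/p}_{p,r}}\leq CN^{\frac1r-1}\qquad\text{for all }p,r\in[1,\infty].
\]
\end{lem}

\begin{proof}
Take a real Schwartz function $\varphi$ on $\R$ with $\varphi'(0)=-1$ and spectrum in $\{1\leq|\xi|\leq\frac54\}$. Let $L=\{0\}$ if $\K=\R$ and $L=2\pi\Z$ if $\K=\T$, and define
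\[
\varphi_k(x)=2^{-k}\sum_{\ell\in L}\varphi\big(2^k(x+\ell)\big),\qquad f_N=\frac1N\sum_{k=1}^N\varphi_k.
\]
The spectrum of $\varphi_k$ lies in $\{2^k\leq|\xi|\leq\frac542^k\}$. Hence $P_kf_N=\varphi_k/N$ for $1\leq k\leq N$, and all other blocks of $f_N$ vanish. The bound $\norm{\varphi_k}_{L^p(\K)}\leq C2^{-k(1+1/p)}$ is clear for $p=1$ and $p=\infty$, and follows for the other $p$ by H\"older's inequality. This proves the norm estimate. Finally $\varphi_k'(0)=\sum_{\ell\in L}\varphi'(2^k\ell)\to-1$ as $k\to\infty$, so the averages $f_N'(0)$ also tend to $-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We may assume $\e\leq1$. Take $u_0=3\e^{-1}f_N$.

\emph{Assertions (1) and (2).} As $N\to\infty$, Lemma \ref{lem:data} shows that $-u_0'(0)\to3/\e$, and that $u_0\to0$ both in $B^{1+1/p}_{p,r}$ and in $B^{3/2}_{2,2}\subset H^1$. In particular $K\to0$ by \eqref{eq:K}. Fix $N$ so large that (1) holds and $-u_0'(0)>K+2/\e$. Then \eqref{eq:slope} at $(t,x)=(0,0)$ gives $T<\e$.

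\emph{Assertion (3).} From now on $C$ may depend on $u_0$, but not on $t$. Inserting \eqref{eq:slope} into \eqref{eq:H2} gives
\begin{equation}\label{eq:rate}
\norm{u(t)}_{H^2}\leq C(T-t)^{-3}.
\end{equation}
Let $0<h\leq1$. By the mean value theorem, the difference quotient of $u(t)$ over $[x,x+h]$ is a value of $u_x(t)$ on that interval. By Cauchy-Schwarz, this value differs from $u_x(t,x)$ by at most $h^{1/2}\norm{u_{xx}(t)}_{L^2}$. Thus, for $0<\alpha<1$,
\begin{equation}\label{eq:mvt}
\norm{u_x(t)}_{L^\infty}\leq h^{\alpha-1}\norm{u(t)}_{C^\alpha}+h^{1/2}\norm{u(t)}_{H^2}.
\end{equation}
We choose $\alpha=9/10$ and $h=(T-t)^5$, and obtain from \eqref{eq:rate}
\[
\norm{u_x(t)}_{L^\infty}\leq\frac{\norm{u(t)}_{C^{9/10}}+C}{\sqrt{T-t}}.
\]
The left side is not integrable on $(0,T)$, by \eqref{eq:H2} and Lemma \ref{lem:lwp}. Since $(T-t)^{-1/2}$ is integrable, $\norm{u(t)}_{C^{9/10}}$ must be unbounded as $t\to T^-$. The embeddings \eqref{eq:emb} now give (3).
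\end{proof}

\begin{rem}\label{rem:general}
The proof of (3) uses nothing about the data. Moreover, if $3/4<\alpha<1$, we may take $h=(T-t)^\gamma$ in \eqref{eq:mvt}, with $4<\gamma<1/(1-\alpha)$ and $t$ close to $T$. Then both $h^{\alpha-1}$ and $h^{1/2}(T-t)^{-3}$ are integrable. So every $H^\infty$ solution with finite lifespan is unbounded in $C^\alpha$ for all $\alpha>3/4$, and hence in $H^s$ for all $s>5/4$. We do not claim that $3/4$ is optimal. For a class of data on the line, Kim, Kwon and Yoon \cite{KKY} found the exact exponent $3/5$ by a self-similar analysis.

Similarly, given a real-valued $g\in H^\infty(\K)$, we may take $u_0=g+\lambda f_N$, choosing first $\lambda$ and then $N$ large. This proves the theorem with $\norm{u_0-g}_{B^{1+1/p}_{p,r}}\leq\e$ in place of (1).
\end{rem}

\begin{rem}\label{rem:b}
Consider the $b$-family $m_t+um_x+bu_xm=0$ with $1<b\leq3$, granting the analogue of Lemma \ref{lem:lwp} (see \cite[Section 2.2]{GLMY}). Here $\Pi=(1-\partial_x^2)^{-1}(\frac b2u^2+\frac{3-b}2u_x^2)\geq0$, and
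\[
\frac{d}{dt}\int_\K m^2\,dx=-(2b-1)\int_\K u_xm^2\,dx,\qquad u_{xt}+uu_{xx}\leq\frac b2u^2-\frac{b-1}2u_x^2.
\]
The proof of Lemma \ref{lem:slope} gives $-u_x\leq K+\frac{2}{(b-1)(T-t)}$ on any characteristic along which $bu^2\leq(b-1)K^2$.

The $H^1$ norm need not be conserved, so we choose $\varphi$ odd, as in \cite{GLMY}. Then $x=0$ is a characteristic on which we may take $K=0$, and $u_0=3f_N/((b-1)\e)$ satisfies (1) and (2) for large $N$. Suppose that $u$ stayed bounded in $B^1_{\infty,\infty}$. Then one finite $K$ would serve for all characteristics, and \eqref{eq:rate} would hold with $3$ replaced by $\beta=\frac{2b-1}{b-1}$. Taking $h=(T-t)^{2\beta}$ and $\alpha=1-\frac1{4\beta}$ in \eqref{eq:mvt} would give $\norm{u_x(t)}_{L^\infty}\leq C(T-t)^{-1/2}$, and hence a uniform $H^2$ bound, which is impossible. Thus both Besov norms in (3) blow up.
\end{rem}

\end{document}
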